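# A Nonperturbative Kinetic Theory of Density Fluctuations in the Overdamped Limit with Momentum Conserving Collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pilkiewicz and Andersen argued, diagram by diagram, that at a high collision rate $\nu$ the projected propagator of a dense liquid is the sum of a rapidly decaying exponential and a slow part of size $\nu^{-2}$. Their power counting requires a uniform relaxation rate for momenta, which momentum conserving collisions do not provide. We prove a two time scale theorem for the complete propagator without such a rate. The system is a hard sphere fluid with a smooth tail, in any translation invariant three dimensional Gibbs state, subject to additional random binary collisions that conserve momentum and energy. As $\nu$ and the volume tend to infinity, at arbitrary relative speed, density correlations converge uniformly in time to those of a Smoluchowski dynamics with a long ranged mobility. The slow part of the projected propagator and the irreducible memory kernel are, up to sign, completely monotone. The fast part is not exponential. For the self current it is at least of order $(\nu t)^{-3/2}$, and exactly of that order when the collision rate is independent of speed.

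## I. INTRODUCTION

The density and current correlation functions of a liquid are determined by memory functions [1]. A theory of slow relaxation has to separate the part of a memory function that is due to collisions from the part that is due to structural rearrangement. For Brownian particles, the slow part is described by an irreducible memory function [2–4].

Pilkiewicz and Andersen [5,6] proposed that the same structure emerges in an atomic liquid when the rate $\nu$ of binary collisions is large. For the projected propagator $\chi_P$, from which the memory functions follow, they found

$$\chi_P(t)\approx(\text{constant})\,e^{-\nu t}+\nu^{-2}h(t/\nu,\nu^{-1}),\tag{1}$$

and they organized the leading diagrams around an irreducible memory kernel. Their analysis is term by term. It omits vertices containing static correlations of three or more particles, and it takes every Enskog propagator to decay at a rate of order $\nu$.

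The last assumption conflicts with the conservation laws. The collisional relaxation rate of a collective current vanishes at small wave vector, and the internal lines of a diagram carry all wave vectors. These slow modes cause the long time tails of Alder and Wainwright [7,8]. Español and Serrano [9] used a hydrodynamic hypothesis and simulations to show their importance in dissipative particle dynamics at high friction.

Rigorous overdamped limits are available for finitely many particles with state dependent friction [10] or singular potentials [11]. Blassel [12] recently obtained a convergence rate for uniformly elliptic friction. Xie and Zhang [13] obtained uniformity in time for finite dimensional systems whose fast motion mixes at a rate $\ell(t)$ with $\int t\,\ell(t)\,dt<\infty$. None of these results covers an infinite fluid with a $t^{-3/2}$ tail.

In this paper we treat that case. In a Hamiltonian fluid the collision rate cannot be varied at fixed structure, so we make $\nu$ a true parameter by adding random conservative collisions to the exact hard sphere dynamics. For this model we show that Eq. (1) is replaced, for a current $a$, by

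$$\chi_P(t)\approx\langle a,e^{-\nu tS}a\rangle-\nu^{-2}\int\lambda e^{-\lambda t/\nu}\,\Sigma(d\lambda),\tag{2}$$

in the sense of two scaling limits. Here $S$ is the collision operator at frozen positions and $\Sigma$ is a positive measure. No diagrams or static correlations are discarded, and the density and temperature are arbitrary. To our knowledge, this is the first proof of an overdamped limit for an infinite fluid with conservative collisions.

Several of our tools have precedents. Delocalized collisions go back to Povzner [14], conservative noise was added to Hamiltonian dynamics by Olla, Varadhan, and Yau [15], and boxes with a frozen exterior were used by Lang [16]. Energy estimates followed by weak limits are standard in diffusion approximations [17,18]. A scalar analogue of our finite mobility estimate is the transience of random walks on point processes [19].

Section II defines the model, and Sec. III gives the properties of $S$. Section IV takes the overdamped limit and obtains the irreducible memory kernel. Section V discusses the scope of the results. The longer proofs are in the appendices.

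## II. CORRELATION FUNCTIONS AND COLLISIONS

### A. Definitions

The mass, the hard sphere diameter, and $k_BT$ are set to 1. The pair potential is infinite for $r<1$, smooth on $[1,\infty)$, and zero beyond some $r_c\ge1$. The potential energy is $U$.

Let $\mu$ be any translation invariant grand canonical Gibbs state in $\mathbb R^3$, with activity $\zeta>0$ and density $\rho$. We assume neither uniqueness of $\mu$ nor decay of correlations. Particle $j$ has a position $x_j$, a standard Gaussian momentum $p_j$, and an independent, conserved color $\sigma_j=\pm1$.

We write $E$ for the average in $\mu$ and $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\mu)$. The average over momenta alone is $P$, and its range $\mathcal C$ is the space of *configuration functions*. *Even* and *odd* refer to reversal of all momenta. The letters $c,C$ denote positive constants that may change from line to line. The unit cell is $Q=[0,1)^3$.

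For a smooth $\theta$ of compact support, the correlation function of $n_\theta=\sum_j\theta(x_j)$ is the smeared coherent density correlation function. That of $\sum_j\sigma_j\theta(x_j)$ is its self part.

**Definition.** A function is *smooth and local* if it depends only on the particles in a bounded set and is smooth, with bounded derivatives, under displacements of the particles. A *current* is a function $a=\sum_ja_j\cdot p_j$ whose coefficients are bounded, are independent of the momenta, and vanish unless $x_j$ lies in a fixed bounded set. □

### B. The random collisions

For a pair $ij$ at distance $r_{ij}$, let $n_{ij}=(x_i-x_j)/r_{ij}$ and $g_{ij}=n_{ij}\cdot(p_i-p_j)$. At the rate $\nu w(r_{ij})b(g_{ij})$, the pair undergoes the hard sphere collision

$$C_{ij}:\quad p_i\to p_i-g_{ij}n_{ij},\qquad p_j\to p_j+g_{ij}n_{ij}.$$

This conserves momentum, angular momentum, and energy. We assume that

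$$ce^{-r/c}\le w(r)\le Ce^{-r/C}\qquad(r\ge1),$$

and that $b$ is even, bounded, and positive for $g\neq0$, with $P(g_{ij}^2/b(g_{ij}))<\infty$.

Examples are $b=1$ and $b=\min(|g|,g_{\max})$. The second gives the symmetric part of the vertex $T_{22}^H$ of Ref. [5], with a speed cutoff and with the contact delta function replaced by $w$. The function $w$ may be sharply peaked at contact.

With $w_{ij}=w(r_{ij})$, the dissipation is measured by the form

$$D(\Phi,\Psi)=\tfrac12E\sum_{i<j}w_{ij}\,b(g_{ij})\,(\Phi-C_{ij}\Phi)(\Psi-C_{ij}\Psi).\tag{3}$$

We write $D(\Phi)=D(\Phi,\Phi)$. By Fatou's lemma, $D(\Phi)$ is lower semicontinuous on $L^2(\mu)$.

### C. The dynamics

Fix a cube $\Lambda$ and pin the particles outside it. The other particles obey Newton's equations and collide elastically with each other and with the pinned ones. Their centers reflect specularly at $\partial\Lambda$. By the standard flux argument for billiards [20], this flow preserves $\mu$, and almost every trajectory has finitely many reflections in a finite time, each at a single contact or wall face.

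Let $\mathcal F_\Lambda\subset L^2(\mu)$ consist of the functions that do not depend on the pinned momenta. It contains $\mathcal C$. The flow has a skew-adjoint generator $A_\Lambda$ on $\mathcal F_\Lambda$, which exchanges even and odd functions.

A pinned particle enters each random collision with a fresh Maxwellian momentum, so the walls are thermal. The full generator is then

$$L=A_\Lambda-\nu S_\Lambda,\qquad\langle\Phi,S_\Lambda\Psi\rangle=D(\Phi,\Psi)\quad(\Phi,\Psi\in\mathcal F_\Lambda).$$

Because of the hard core, $S_\Lambda$ is bounded. The equilibrium correlation function of $f'$ at time $0$ and $f$ at time $t$ is $\langle f',e^{tL}f\rangle$.

**Definition.** The *overdamped limit* is the limit along any sequence in which $\nu\to\infty$ and $\Lambda$ eventually contains every bounded set. No relation between $\nu$ and $\Lambda$ is imposed. □

### D. The projected propagator

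Let $X$ be a closed subspace of $\mathcal C$. Restrict $A_\Lambda$ to the even functions in its domain that are orthogonal to $X$. This gives a closed operator $B$, from the closure of its domain to the odd functions. On the direct sum of those two spaces, $B-B^*$ is skew-adjoint. Subtracting the compression of $\nu S_\Lambda$ gives the generator $L^X$ of a contraction semigroup.

For $X=\{0\}$ we recover $L$. For $X$ spanned by finitely many smooth local functions, $L^X$ is Mori's projected generator [1].

**Definition.** For linearly independent currents $a^1,\dots,a^m$, the *projected propagator* is the matrix

$$\chi_P(t)_{kl}=\langle a^k,e^{tL^X}a^l\rangle .$$

Its Laplace transform is $\tilde\chi_P(z)$. □

The propagator of Ref. [5] corresponds to taking for $X$ the closed span of all single particle density fluctuations. Only its elements between currents enter the correlation functions considered there.

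## III. THE COLLISION OPERATOR

Let $S$ be the self-adjoint operator obtained by closing the form $D$ on $\bigcup_\Lambda\mathcal F_\Lambda$. It acts on the momenta separately in each frozen configuration.

For a vector field $F=(F_j)$ on the particles, put

$$\partial_{ij}F=n_{ij}\cdot(F_i-F_j),\qquad I(F)=\sum_{i<j}w_{ij}(\partial_{ij}F)^2 .$$

Since $(1-C_{ij})\,p\cdot F=g_{ij}\partial_{ij}F$, the dissipation of $p\cdot F$ in a given configuration is a constant times $I(F)$. For $b=1$ we have $S(p\cdot F)=p\cdot\Gamma F$, where $\Gamma$ is the matrix of the quadratic form $I$. It is the stiffness matrix of a network of central springs.

Two lemmas, proved in Appendix B, take the place of a uniform relaxation rate.

**Lemma 1.** If $\Phi\in L^2(\mu)$ and $D(\Phi)=0$, then $\Phi\in\mathcal C$. □

Thus $D$ is an inner product on the odd functions in $\bigcup_\Lambda\mathcal F_\Lambda$. Let $\mathcal V$ be their completion.

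**Lemma 2.** For each current $a$ there is a constant $C$ such that $\langle a,\Phi\rangle^2\le CD(\Phi)$ for all $\Lambda$ and all $\Phi\in\mathcal F_\Lambda$. □

Hence there is an $\hat a\in\mathcal V$ with $\langle a,\Phi\rangle=D(\hat a,\Phi)$ for odd $\Phi$. By the spectral theorem,

$$D(\hat a,\hat a')=\int_0^\infty\langle a,e^{-tS}a'\rangle\,dt.\tag{4}$$

Although this integral converges, $S$ has no spectral gap. The following theorem is also proved in Appendix B.

**Theorem 1.** Let $a=\sum_j\sigma_j\theta(x_j)\,p_j\cdot\hat e$ be a self current in the direction $\hat e$. The function $\psi(t)=\langle a,e^{-tS}a\rangle/\langle a,a\rangle$ is integrable and independent of $\theta$, and

$$\psi(t)\ge c(1+t)^{-3/2}.$$

If $b=1$, then also $\psi(t)\le C(1+t)^{-3/2}$. □

## IV. THE OVERDAMPED LIMIT OF THE PROJECTED PROPAGATOR

### A. The limiting generator

**Definition.** A *test function* for $\Lambda$ is an odd function in $\mathcal F_\Lambda$ with two properties.

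1. It is a polynomial in the momenta with smooth local coefficients.
2. For some $\delta>0$, it vanishes whenever a center is within $\delta$ of $\partial\Lambda$, or a particle in $\Lambda$ is within $1+\delta$ of another particle. □

Test functions for $\Lambda$ are dense in the odd part of $\mathcal F_\Lambda$, so the set of all test functions is dense in $\mathcal V$. A test function $\Phi$ is continuous along the trajectories in every sufficiently large cube $\Lambda'$, and for such cubes

$$A_{\Lambda'}\Phi=A\Phi\equiv\sum_j\big(p_j\cdot\nabla_j-\nabla_jU\cdot\partial/\partial p_j\big)\Phi .$$

**Definition.** A function $u\in\mathcal C$ is in the domain of $G$ if there is an element $Gu\in\mathcal V$ such that

$$-\langle u,A\Phi\rangle=D(Gu,\Phi)\quad\text{for every test function }\Phi.\tag{5}$$

The *overdamped generator* is $-\mathcal H$, where $\mathcal H=G^*G$. □

Equation (5) shows that $G$ is closed. If $u$ is smooth and local, the left side equals $\langle p\cdot\nabla u,\Phi\rangle$, and $p\cdot\nabla u$ is a current. By Lemma 2, $u$ is then in the domain of $G$. Thus $G$ is densely defined and $\mathcal H$ is self-adjoint. For such $u$, Eq. (4) gives

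$$D(Gu)=E\sum_{i,j}\nabla_iu\cdot M_{ij}\nabla_ju,\qquad M_{ij}=\int_0^\infty P\big[p_i\,e^{-tS}p_j^{\mathsf T}\big]\,dt.\tag{6}$$

This is the Smoluchowski form with a configuration dependent mobility $M$. For $b=1$, $M=\Gamma^{-1}$.

The next lemma, proved in Appendix C, holds for each cube. It is the reason that $\nu$ and $\Lambda$ may grow independently.

**Lemma 3.** If $u$ is in the domain of $G$, then it is in the domain of every $A_\Lambda$, and $\langle A_\Lambda u,Y\rangle=D(Gu,Y)$ for all odd $Y\in\mathcal F_\Lambda$. □

### B. The Laplace transformed equations

Let $s>0$, let $f\in\mathcal C$, and let $a$ be a current supported in $\Lambda$. Assume that either $X=\{0\}$ or $f=0$. Write the solution of

$$(s-\nu L^X)(u+Y/\nu)=f+\nu a$$

with $u$ even and $Y$ odd. The even and odd parts of this equation are

$$s\langle u,\varphi\rangle+\langle Y,A_\Lambda\varphi\rangle+\nu^2D(u,\varphi)=\langle f,\varphi\rangle,\tag{7}$$

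$$s\nu^{-2}Y-A_\Lambda u+S_\Lambda Y=a,\tag{8}$$

where $\varphi$ is any function in the domain of $B$. Taking $\varphi=u$ and pairing Eq. (8) with $Y$ gives

$$s\|u\|^2+D(Y)+\nu^2D(u)+s\nu^{-2}\|Y\|^2=\langle f,u\rangle+\langle a,Y\rangle.\tag{9}$$

The limiting problem is to find $u_0\perp X$ in the domain of $G$ such that

$$Y_0=\hat a+Gu_0,\qquad s\langle u_0,\varphi\rangle+D(Y_0,G\varphi)=\langle f,\varphi\rangle\tag{10}$$

for all $\varphi\perp X$ in that domain. It has a unique solution by the Riesz representation theorem.

**Lemma 4.** In the overdamped limit at fixed $s$, we have $u\to u_0$ and $Y/\nu\to0$ in $L^2(\mu)$, and $Y\to Y_0$ in $\mathcal V$.

**Proof.** By Lemma 2, every term on the left of Eq. (9) is bounded. Let $(u_*,Y_*)$ be a weak limit point of $(u,Y)$ in $L^2(\mu)\oplus\mathcal V$. Then $u_*\perp X$. Since $D(u)\to0$ and $D$ is convex and lower semicontinuous, $D(u_*)=0$. By Lemma 1, $u_*\in\mathcal C$.

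Pair Eq. (8) with a test function. For large $\Lambda$,

$$s\nu^{-2}\langle Y,\Phi\rangle+\langle u,A\Phi\rangle+D(Y,\Phi)=\langle a,\Phi\rangle.\tag{11}$$

The first term tends to zero. The limit of Eq. (11) therefore says that $u_*$ is in the domain of $G$ and that $Gu_*=Y_*-\hat a$.

Now let $\varphi\perp X$ be in the domain of $G$. By Lemma 3 it is admissible in Eq. (7), which becomes

$$s\langle u,\varphi\rangle+D(Y,G\varphi)=\langle f,\varphi\rangle.\tag{12}$$

Passing to the limit shows that $(u_*,Y_*)=(u_0,Y_0)$.

Finally, the right side of Eq. (9) tends to $\langle f,u_0\rangle+D(\hat a,Y_0)$. This equals $s\|u_0\|^2+D(Y_0)$, by Eq. (10) with $\varphi=u_0$. Weak lower semicontinuity of the norms then forces $\|u\|\to\|u_0\|$ and $D(Y)\to D(Y_0)$, and forces the other two terms on the left of Eq. (9) to vanish. □

### C. Density correlation functions

**Theorem 2.** For every $f\in\mathcal C$, in the overdamped limit,

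$$\sup_{\tau\ge0}\big\|e^{\nu\tau L}f-e^{-\tau\mathcal H}f\big\|\to0 .$$

The limit is a reversible Markov semigroup on configurations. Its mobility is long ranged, in the sense that

$$D(Gn_\theta)\ge c\int\theta^2\,dx\quad\text{for all }\theta.\tag{13}$$

**Proof.** Take $X=\{0\}$ and $a=0$. Lemma 4 gives $(s-\nu L)^{-1}f\to(s+\mathcal H)^{-1}f$. By the Trotter–Kato theorem [21], the semigroups converge uniformly on bounded intervals of $\tau$.

To include large $\tau$, write $f=f_0+f_1$ with $f_0\in\ker\mathcal H$ and $f_1\perp\ker\mathcal H$. Lemma 3 gives $A_\Lambda f_0=0$, so both semigroups fix $f_0$. For $\tau\ge\tau_0$,

$$\|e^{\nu\tau L}f_1\|\le\|e^{\nu\tau_0L}f_1\|\to\|e^{-\tau_0\mathcal H}f_1\|,$$

and the last quantity tends to zero as $\tau_0\to\infty$. This proves uniformity. Positivity and conservation of probability pass to the limit.

For Eq. (13), take $\Phi=\sum_jF(x_j)\cdot p_j$ with $F\in C_c^\infty$. Then $D(Gn_\theta,\Phi)=-\rho\int\theta\,\nabla\cdot F$. The pair distribution is bounded, because the core is hard and the tail is bounded and of finite range. Hence $D(\Phi)\le C\int|\nabla F|^2$. Apply the Cauchy–Schwarz inequality and let $F$ approach $\nabla(\nabla^2)^{-1}\theta$. □

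With a constant one particle mobility, the left side of Eq. (13) would be proportional to $\int|\nabla\theta|^2$. The limit is therefore not ordinary Brownian dynamics. Its collective mobility diverges at least as $q^{-2}$ at small wave vector, like the Oseen tensor.

### D. The two time scales

Let $G_X$ be the restriction of $G$ to functions orthogonal to $X$, regarded as an operator on the closure of its domain. Then $\Omega=G_XG_X^*$ is self-adjoint and nonnegative on $\mathcal V$. Let $\Sigma(d\lambda)$ be its matrix of spectral measures for $\hat a^1,\dots,\hat a^m$, and define

$$K(s)=\int\frac{s}{s+\lambda}\,\Sigma(d\lambda),\qquad K_\infty=\int\Sigma(d\lambda).\tag{14}$$

**Theorem 3.** The following statements hold for every $X$.

(i) In the overdamped limit, uniformly for bounded $t$,

$$\chi_P(t/\nu)_{kl}\to\langle a^k,e^{-tS}a^l\rangle .$$

(ii) In the same limit, $\nu\tilde\chi_P(s/\nu)\to K(s)$ for $\operatorname{Re}s>0$. As distributions supported on $\tau\ge0$,

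$$\nu^2\chi_P(\nu\tau)\to K_\infty\delta(\tau)-\int\lambda e^{-\lambda\tau}\,\Sigma(d\lambda).$$

The weight $K_\infty$ is the time integral of the limit in (i).

(iii) For a single current $a$, every $\nu,z>0$, and every $\Lambda$ containing the support of $a$,

$$\nu\tilde\chi_P(z)\le\min\big\{K(\nu z),\ \langle a,(z/\nu+S)^{-1}a\rangle\big\}.$$

**Proof.** Set $f=0$ and $a=a^l$. Then $\nu\tilde\chi_P(s/\nu)_{kl}=\langle a^k,Y\rangle$.

(i) Put $s=\eta\nu^2$ with $\eta>0$ fixed. By Eq. (9), $u\to0$ and $\eta\|Y\|^2+D(Y)$ is bounded. Test functions are a form core for $S$ on odd functions, so Eq. (11) shows that $Y\to(\eta+S)^{-1}a$ weakly. Thus the Laplace transform of $\chi_P(t/\nu)$ converges to the stated limit.

For a fixed test function $\Phi$, only pairs meeting a fixed cube contribute to $D(\Phi,\cdot)$, so $\|L^X\Phi\|/\nu$ stays bounded. Approximating $a$ by test functions and using the contraction property shows that the functions $\chi_P(t/\nu)$ are equicontinuous. They therefore converge uniformly on bounded intervals.

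(ii) Equation (10) reads $su_0+G_X^*Y_0=0$, so $Y_0=s(s+\Omega)^{-1}\hat a$. Lemma 4 gives the convergence for real $s>0$.

For complex $s$ with positive real part, the solution $Z$ of $(s/\nu-L^X)Z=a$ satisfies

$$\nu D(Z)\le|\langle a,Z\rangle|\le D(\hat a)^{1/2}D(Z)^{1/2}.$$

Hence $\nu\tilde\chi_P(s/\nu)$ is bounded in the half plane, uniformly in $\nu$ and $\Lambda$. Vitali's theorem extends the convergence to that half plane. Dominated convergence on the line $\operatorname{Re}s=1$ gives the convergence of distributions. The value of $K_\infty$ follows from Eq. (4).

(iii) Put $s=\nu z$. Taking $\varphi=u_0$ in Eq. (12) gives

$$\langle a,Y\rangle=s\langle u,u_0\rangle+D(Y,Y_0)\le\langle a,Y\rangle^{1/2}K(s)^{1/2},$$

where we used Eq. (9) and the identity $s\|u_0\|^2+D(Y_0)=K(s)$. This is the first bound. Equation (9) also gives $\langle Y,(z/\nu+S)Y\rangle\le\langle a,Y\rangle$, and the Cauchy–Schwarz inequality yields the second. □

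### E. The irreducible memory kernel

In Ref. [5], the overdamped $\chi_P$ is a geometric series in an instantaneous propagator $\chi_P^{ED}$ and a kernel $m_{irr}$. The exact counterpart of $\chi_P^{ED}$ is $K_\infty/\nu$. In the time variable $\tau$, the corresponding kernel is therefore defined by

$$K(s)^{-1}=K_\infty^{-1}-\tilde m_{irr}(s).$$

**Theorem 4.** There is a symmetric, positive semidefinite matrix valued measure $\mathsf m$ on $[0,\infty)$ such that

$$m_{irr}(\tau)=-\int e^{-\lambda\tau}\,\mathsf m(d\lambda)\qquad(\tau>0).$$

In particular, $-m_{irr}$ is completely monotone.

**Proof.** The matrix $K_\infty$ is positive definite because the currents are linearly independent. For $\operatorname{Im}s>0$, the argument of $s/(s+\lambda)$ lies between $0$ and $\arg s$. Thus $K(s)$ is invertible off $(-\infty,0]$, and $\operatorname{Im}K(s)^{-1}\le0$ in the upper half plane.

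For each real vector $\xi$, the function $\xi\cdot K(s)^{-1}\xi$ is therefore analytic off $(-\infty,0]$, is nonnegative for $s>0$, and has nonpositive imaginary part in the upper half plane. Every such function is uniquely of the form $\kappa+\int(s+\lambda)^{-1}\mathsf m_\xi(d\lambda)$, with $\kappa\ge0$ and $\mathsf m_\xi\ge0$ [22]. Letting $s\to\infty$ gives $\kappa=\xi\cdot K_\infty^{-1}\xi$. Polarization in $\xi$ completes the proof. □

### F. Comment

Theorem 3 is the precise form of Eq. (2). The delta function on the slow scale carries exactly the weight of the fast part, so no weight is lost at intermediate times.

The two parts are nevertheless not exponentially separated. For the self current, Theorems 1 and 3(iii) give, in every volume containing its support,

$$K_\infty-\nu\tilde\chi_P(z)\ge\langle a,a\rangle\int_0^\infty(1-e^{-zt/\nu})\,\psi(t)\,dt\ge c\,(z/\nu)^{1/2}\qquad(0<z\le\nu).$$

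An exponential fast part would contribute only $O(z/\nu)$ to this difference.

## V. DISCUSSION

For the model of Sec. II, the two time scales and the irreducible memory kernel of Ref. [5] survive the conservation laws. They hold for the complete propagator, with all recollisions and static correlations included. The exponential in Eq. (1) does not survive.

Our $K_\infty$ and $m_{irr}$ are not claimed to equal the sums of the diagrams retained in Ref. [5]. There $\nu$ multiplies only the vertices $M^H$ and $T_{21}^H$. Here it multiplies a whole reversible collision operator. The Enskog approximation amounts to restricting the supremum in

$$K_\infty=\sup_\Phi\,[\,2\langle a,\Phi\rangle-D(\Phi)\,]$$

to sums of one particle functions, and so gives a lower bound.

Two hypotheses cannot simply be dropped. If $w$ had finite range, a particle would have no collision partner with positive probability, and $\psi$ would not decay to zero. In two dimensions, the proof of Theorem 1 gives $\psi(t)\ge c(1+t)^{-1}$, so that $K_\infty$ is infinite.

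The results have the following limitations.

1. They concern a fluid with added random collisions and pinned thermal walls. They are not theorems about a purely Hamiltonian liquid.
2. No rate of convergence is obtained.
3. The observables are fixed and spatially smeared. Wavelengths that grow with $\nu$ are not covered, nor is the limit of the long time diffusion coefficient.
4. The matching upper bound on the tail is proved only for $b=1$.

## APPENDIX A: GEOMETRY OF THE COLLISION NETWORK

### 1. Empty balls

A ball of large radius $R$ contains $cR^3$ unit cubes that are farther than $r_c$ from one another and from the exterior. Whatever the exterior configuration, the partition function of the ball is therefore at least $(1+\zeta)^{cR^3}$. Hence

$$\operatorname{Prob}(\text{the ball contains no center})\le Ce^{-cR^3}.\tag{A1}$$

For $y\in\mathbb Z^3$, let $R_y$ be the smallest integer $R\ge1$ for which the four balls of radius $R/10$ about $y$, $y+R\hat e_1$, $y+R\hat e_2$, and $y+R\hat e_3$ each contain a center. Choose one center in each ball by a fixed rule, and call these the *anchors* of $y$. By Eq. (A1), all exponential moments of $R_y$ are finite. Let $B_y$ be the ball of radius $3R_y$ about $y$.

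### 2. Local rigidity

Fix a configuration and a field $F$. Let $m_y$ be the largest $|\partial_{ij}F|$ among pairs in $B_y$, and let $M_y$ be the largest $|F_k|$ among the anchors of $y$.

Label the anchors $0,1,2,3$, and interpolate them affinely: $F_k=F_0+T(x_k-x_0)$. The matrix with columns $(x_k-x_0)/R_y$ is within $\sqrt3/5$ of the identity in norm. The six edges of the tetrahedron therefore bound the symmetric part of $T$ by $Cm_y/R_y$.

With $T^a$ the antisymmetric part, define the rigid motion $\xi_y(x)=F_0+T^a(x-x_0)$. Then $|F_k-\xi_y(x_k)|\le Cm_y$ at the anchors, and $|\xi_y|\le CM_y$ on $B_y$.

For any particle $j$ in $B_y$ and any anchor $k$,

$$(x_j-x_k)\cdot[F_j-\xi_y(x_j)]=r_{jk}\,\partial_{jk}F+(x_j-x_k)\cdot[F_k-\xi_y(x_k)].$$

The right side is at most $CR_ym_y$ in magnitude. Subtracting the relation for $k=0$ from the other three gives

$$|F_j-\xi_y(x_j)|\le Cm_y\qquad(x_j\in B_y).\tag{A2}$$

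If $y$ and $y'$ are vertices of the same unit cell and $R_y\le R_{y'}$, the anchors of $y$ lie in $B_{y'}$. By Eq. (A2), the affine function $\xi_y-\xi_{y'}$ is at most $C(m_y+m_{y'})$ at those anchors, and hence throughout the cell.

### 3. A pointwise inequality

Let $\tilde F=\sum_y\omega_y\xi_y$, where the $\omega_y$ are the trilinear hat functions of $\mathbb Z^3$. Rigid motions have zero strain, and $\sum_y\nabla\omega_y=0$. Thus, on each cell, both the strain $\epsilon=(\nabla\tilde F+\nabla\tilde F^{\mathsf T})/2$ and the differences $F_j-\tilde F(x_j)$ are bounded by $C\sum m_y$. Also $|\tilde F|\le C\sum M_y$. These sums run over the vertices of the cell.

We use the identity behind Korn's inequality,

$$\nabla^2\tilde F=2\nabla\cdot\epsilon-\nabla\operatorname{tr}\epsilon .$$

For $\ell\ge1$, let $\mathcal G_\ell$ be $-1/(4\pi|x|)$, smoothly cut off between $\ell/2$ and $\ell$. Then $\nabla^2\mathcal G_\ell=\delta-k_\ell$, with $|k_\ell|\le C\ell^{-3}$ and $|\nabla\mathcal G_\ell|\le C|x|^{-2}$. Both functions vanish for $|x|>\ell$.

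Write $\tilde F=k_\ell*\tilde F+\mathcal G_\ell*\nabla^2\tilde F$ and integrate by parts once. With $\alpha_y=(1+|y|)^{-2}$, we obtain for $x_j\in Q$

$$|F_j|\le C\ell^{-3}\sum_{|y|\le5\ell}M_y+C\sum_{|y|\le5\ell}\alpha_ym_y.\tag{A3}$$

Let $x_{ik}$ be the midpoint of a pair, and put $W_y=e^{\kappa R_y}$ with $\kappa$ a large constant. All moments of $W_y$ are finite and independent of $y$. The lower bound on $w$ gives

$$m_y^2\le CW_y^2I_y,\qquad I_y\equiv\sum_{i<k}e^{-|y-x_{ik}|}w_{ik}(\partial_{ik}F)^2.\tag{A4}$$

Similarly,

$$M_y^2\le W_y^2\sum_ke^{-|y-x_k|}|F_k|^2.\tag{A5}$$

## APPENDIX B: PROOFS FOR SECTION III

### 1. Proof of Lemma 1

Fix the positions and colors. Then $C_{ik}\Phi=\Phi$ for every pair. Enumerate the particles, and let $\Phi_N$ be the conditional mean of $\Phi$ given the first $N$ momenta. Let $P_{i,n}$ denote the average over the single component $n\cdot p_i$.

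For $i\le N<k$, the map $C_{ik}$ replaces $n_{ik}\cdot p_i$ in $\Phi_N$ by an independent Gaussian variable. Therefore

$$2\|\Phi_N-P_{i,n_{ik}}\Phi_N\|^2=\|\Phi_N-C_{ik}\Phi_N\|^2\le4\|\Phi-\Phi_N\|^2 .$$

Let $\hat e$ be a coordinate direction. By Eq. (A1) and the Borel–Cantelli lemma, the ball of radius $\sqrt l$ about $l\hat e$ is occupied for all large integers $l$. We can thus let $k\to\infty$ with $n_{ik}\to-\hat e$, and then let $N\to\infty$. This gives $P_{i,\hat e}\Phi=\Phi$ for every $i$ and $\hat e$. By the zero-one law, $\Phi$ is independent of the momenta. □

### 2. Proof of Lemma 2

Put $F_j=P(p_j\Phi)$, which vanishes outside $\Lambda$. The map $C_{ij}$ preserves the Gaussian measure and reverses $g_{ij}$, so

$$\partial_{ij}F=P(g_{ij}\Phi)=\tfrac12P[g_{ij}(\Phi-C_{ij}\Phi)].$$

The Cauchy–Schwarz inequality and the assumption on $b$ give $E\,I(F)\le CD(\Phi)$.

Almost surely $R_y\le|y|/2$ for all but finitely many $y$, so only finitely many $M_y$ are nonzero. Let $\ell\to\infty$ in Eq. (A3), and use Eq. (A4) with $\sum_yI_y\le CI(F)$. For $x_j\in Q$ this gives

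$$|F_j|^2\le C\Big(\sum_y\alpha_y^2W_y^2\Big)I(F).$$

The sum in parentheses has a finite mean, because $\sum_y(1+|y|)^{-4}$ converges in three dimensions. The same bound holds in every cell, after translation.

Now $\langle a,\Phi\rangle=E\sum_ja_j\cdot F_j$ involves a fixed finite set of cells, each containing a bounded number of particles. A further use of the Cauchy–Schwarz inequality proves the lemma. □

### 3. Proof of Theorem 1

Averaging over the colors and using translation invariance gives

$$\psi(t)=\rho^{-1}E\sum_{x_j\in Q}k_t(j),\qquad k_t(j)=P\big[(p_j\cdot\hat e)\,e^{-tS}(p_j\cdot\hat e)\big].$$

This is independent of $\theta$, and it is integrable by Eq. (4).

**Lower bound.** Let $\beta$ be a smooth nonzero bump supported in $Q$. For $\ell\ge1$, put $\Phi=\sum_j\beta(x_j/\ell)\,p_j\cdot\hat e$.

Because of the hard core, in every configuration the dissipation of $\Phi$ is at most $C\ell$, and $P\Phi^2\le C\ell^3$. The mean of $P\Phi^2$ is a positive constant times $\ell^3$. Hence $P\Phi^2\ge c\ell^3$ with probability at least $c$.

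The functions $p_j\cdot\hat e$ with $x_j\in\ell Q$ are orthonormal, and their span contains $\Phi$. The trace of a positive matrix dominates each of its Rayleigh quotients. On the event just described, Jensen's inequality therefore gives

$$\sum_{x_j\in\ell Q}k_t(j)\ge\frac{P[\Phi\,e^{-tS}\Phi]}{P\Phi^2}\ge e^{-Ct/\ell^2}.$$

Taking the mean gives $\rho\ell^3\psi(t)\ge ce^{-Ct/\ell^2}$. Choose $\ell^2=1+t$.

**Upper bound for $b=1$.** The matrix $\Gamma$ is a bounded operator on square summable fields. Let $\Pi$ be its spectral projection on $[0,\eta]$, and define

$$\mathcal N(\eta)=E\sum_{x_j\in Q}\operatorname{tr}\Pi_{jj}\le3\rho .$$

Since $\psi(t)\le\rho^{-1}\int e^{-t\eta}\,d\mathcal N(\eta)$, it suffices to prove that $\mathcal N(\eta)\le C\eta^{3/2}$ for small $\eta$.

Let $t_{ik}$ be the field that represents the linear functional $\partial_{ik}$, so that $\Gamma=\sum w_{ik}t_{ik}t_{ik}^{\mathsf T}$. Put

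$$d_{ik}=w_{ik}|\Pi t_{ik}|^2=\sum_jw_{ik}|(\Pi t_{ik})_j|^2 .$$

Translation invariance allows us to confine particle $j$ to $Q$ in place of the midpoint $x_{ik}$. Thus

$$E\sum_{x_{ik}\in Q}d_{ik}=E\sum_{x_j\in Q}\operatorname{tr}(\Pi\Gamma\Pi)_{jj}\le\eta\,\mathcal N(\eta).$$

It follows that $\bar d_y=\sum_{i<k}e^{-|y-x_{ik}|}d_{ik}$ has mean at most $C\eta\,\mathcal N(\eta)$. For every unit vector $F$ in the range of $\Pi$, we have $I_y\le\bar d_y$.

Fix $\ell_0\ge1$ and define

$$J=1+\ell_0^{-1}\sum_{|y|\le5\ell_0}\alpha_yW_y^4,\qquad\ell=\ell_0/J .$$

Since $\sum_{|y|\le5\ell_0}\alpha_y\le C\ell_0$, the moments of $J$ are bounded uniformly in $\ell_0$. If $\ell\ge1$, the Cauchy–Schwarz inequality gives

$$\sum_{|y|\le5\ell}\alpha_yW_y^2\le(C\ell)^{1/2}(\ell_0J)^{1/2}\le C\ell_0,\qquad\sum_{|y|\le5\ell}W_y^2\le C\ell^2\ell_0 .$$

Equations (A3)–(A5) then yield, for $x_j\in Q$,

$$|F_j|^2\le CJ^4\ell_0^{-3}+C\ell_0\sum_{|y|\le5\ell_0}\alpha_y\bar d_y .$$

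If $\ell<1$, this inequality holds trivially, because $J>\ell_0$ and $|F_j|\le1$.

The supremum of the left side over $F$ is at least $\frac13\operatorname{tr}\Pi_{jj}$. Summing over the boundedly many particles in $Q$ and averaging gives

$$\mathcal N(\eta)\le C\ell_0^{-3}+C\ell_0^2\,\eta\,\mathcal N(\eta).$$

The choice $\ell_0=(2C\eta)^{-1/2}$ completes the proof. □

## APPENDIX C: PROOF OF LEMMA 3

Because $S_\Lambda$ is bounded, there is an odd $Z\in\mathcal F_\Lambda$ with $D(Gu,Y)=\langle Z,Y\rangle$ for all odd $Y\in\mathcal F_\Lambda$. We must show that $A_\Lambda u=Z$.

Let $\Phi$ be a test function for $\Lambda$, and put $F_j=P(p_j\Phi)$. Gaussian integration by parts in Eq. (5) gives

$$\langle Z,\Phi\rangle=-\Big\langle u,\sum_{x_j\in\Lambda}(\nabla_j-\nabla_jU)\cdot F_j\Big\rangle.\tag{C1}$$

The right side is unchanged when $\Phi$ is replaced by the test function $p\cdot F$. Hence $Z$ is linear in the momenta, $Z=\sum_{x_j\in\Lambda}p_j\cdot Z_j$.

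Condition on the exterior configuration and on the number and colors of the interior particles. The interior positions then have a density proportional to $e^{-U}$ on a bounded open set $O$, where $U$ is smooth and bounded. Apply Eq. (C1) to a countable dense family of interior fields, cut off near contacts and walls and multiplied by smooth local functions of the exterior. This shows that, for almost every conditioning, $Z_j$ is the weak gradient $\nabla_ju$ on $O$. Thus $u\in W^{1,2}(O)$.

Call a point of $\overline O$ *regular* if at most one contact or wall constraint is active there. Near such a point, $O$ is a full neighborhood or one side of a smooth hypersurface. By a partition of unity, near any compact set of regular points $u$ is a $W^{1,2}$ limit of functions that are smooth up to the boundary.

Positions are continuous at reflections, so each approximating function satisfies

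$$u(t)-u(0)=\int_0^t\sum_{x_j\in\Lambda}p_j\cdot\nabla_ju\,dt'\tag{C2}$$

along the trajectories that stay in the compact set. The flow preserves the measure, so both sides converge in $L^2$ on that set of trajectories.

Almost every trajectory stays in some compact set of regular points up to time $t$. Exhausting the regular points by such sets shows that Eq. (C2) holds almost surely for $u$ itself, with integrand $Z$. This means that $u$ is in the domain of $A_\Lambda$ and that $A_\Lambda u=Z$. □
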